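\documentclass[reqno,11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lwc}{\to_{\textit{lwc}}}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of locality of critical percolation]{A short proof of locality of critical percolation on expanding graph sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_n$ be an expanding sequence of finite graphs whose local weak limit is a random infinite graph $G$. Ren and Sun (2022), extending work of Benjamini, Nachmias, and Peres (2011) and of Sarkar (2021), showed that if the root of $G$ has finite expected degree, then $p_c(G)$ is deterministic and is the threshold for a linear-sized percolation cluster in $G_n$. We give a two-page proof, which also shows that the hypothesis on the degree is unnecessary. The main point is to count only the edges that join distinct clusters: in any graph on $N$ vertices there are at most $N/p$ of them in expectation. This bound replaces the pruning of high-degree vertices. Together with the Harris inequality, it also replaces the compactness argument used to show that $p_c(G)$ is deterministic.
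\end{abstract}

\maketitle

\section{Introduction}

This note concerns the \textbf{locality of critical percolation} on finite graphs: can the threshold for a giant component be read off from the local weak limit? Benjamini, Nachmias, and Peres \cite{BNP11} proved that it can for bounded-degree expanders with a deterministic limit, and Sarkar \cite{Sar21} allowed the limit to be random. Ren and Sun \cite{RS22} weakened the expansion hypothesis, and asked of the degrees only that the root of the limit have finite expected degree. We give a simpler proof of their theorem, in which degrees play no role.

\subsection{Statement of main result}

Write $B_R(v;H)$ for the subgraph of $H$ induced by the vertices within distance $R$ of $v$, rooted at $v$, and write $|B_R(v;H)|$ for its number of vertices.

\begin{dfn}[local weak convergence]
Let $(G,\rho)$ be a random rooted graph, connected and locally finite. Let $G_n=(V_n,E_n)$ be finite graphs, and let $U_n$ be uniform on $V_n$. We write $G_n\lwc(G,\rho)$ if, for every $R$, the isomorphism class of $B_R(U_n;G_n)$ converges in law to that of $B_R(\rho;G)$.
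\end{dfn}

\begin{dfn}[expanding graph sequences]
Let $\partial S$ be the set of edges with exactly one endpoint in $S$. The sequence $G_n$ is \textbf{expanding} if for each $\delta\in(0,1/2]$ there is $h>0$ such that, for all large $n$, every $S\subseteq V_n$ with $\delta|V_n|\le|S|\le|V_n|/2$ satisfies $|\partial S|\ge h|S|$.
\end{dfn}

\begin{dfn}[critical percolation]
In \textbf{$p$-percolation}, each edge is open with probability $p$, independently of the others. The components of the open subgraph $\omega$ are called \textbf{clusters}. For an infinite graph $G$, the \textbf{critical probability} $p_c(G)$ is the supremum of those $p\in[0,1]$ for which all clusters are almost surely finite.
\end{dfn}

\begin{thm}\label{t:main}
Let $G_n$ be an expanding sequence with $G_n\lwc(G,\rho)$, where $G$ is almost surely infinite. Consider $p$-percolation on $G_n$.
\begin{itemize}
\item[(i)] There is a constant $p_c$ such that $p_c(G)=p_c$ almost surely.
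\item[(ii)] If $p<p_c$, then for every $\alpha>0$, with probability tending to one no cluster has more than $\alpha|V_n|$ vertices.
\item[(iii)] If $p>p_c$, then there is $\alpha>0$ such that with probability tending to one some cluster has more than $\alpha|V_n|$ vertices.
\end{itemize}
\end{thm}

\textbf{Theorem~\ref{t:main} is \cite[Theorem~1]{RS22} without the hypothesis $\E[\deg\rho]<\infty$.} The only outside results in our proof, beyond elementary probability, are Menger's theorem and the Harris inequality.

Here is where the simplification comes from. Expansion gives linearly many edge-disjoint paths between any two linear-sized sets. The earlier proofs need many of these paths to be short, and so need $G_n$ to have $O(|V_n|)$ edges. We instead measure a path by the number of its edges that join distinct clusters. The expected number of such edges is at most $|V_n|/p$ in every graph (Lemma~\ref{l:cross}). Two stages of the proof in \cite{RS22} then disappear.
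\begin{itemize}
\item \textbf{No pruning.} In \cite[\S2.2]{RS22} one chooses a slowly growing degree cutoff, deletes the edges at vertices above the cutoff, and must show that the local limit and the expansion both survive.\footnote{The last point is delicate, since $o(|V_n|)$ vertices can span far more than $|V_n|$ edges.} We never modify $G_n$.
\item \textbf{No compactness.} In \cite{Sar21} and \cite[\S3.1]{RS22}, part (i) rests on inner regularity of the law of $G$, and on separating compact families of rooted graphs uniformly under rerooting. We apply the Harris inequality along a single path.
\end{itemize}
Those compactness arguments also show, under their degree hypotheses, that the law of $G$ is extremal in the sense of \cite{AL07}. This is not part of Theorem~\ref{t:main}, and we make no claim about it.

\subsection{Related work}

The question in \cite{BNP11} is a finite analogue of Schramm's locality conjecture for transitive graphs, which was proved by Easo and Hutchcroft \cite{EH23}. On expanders, uniqueness and size of the giant component are studied in \cite{ABS04,KLS20}. Closest to our setting, apart from \cite{RS22}, is the work of Alimohammadi, Borgs, and Saberi \cite{ABS23}. They determine the size of the giant for $p\ne p_c$ on large-set expanders of bounded average degree, using an extension of Sarkar's theorem and a continuity theorem from \cite{AL07}.

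Most of our ingredients are borrowed. Sprinkling goes back to Ajtai, Koml\'os, and Szemer\'edi \cite{AKS82}, and its combination with Menger's theorem and a union bound in part (iii) follows \cite{ABS04,BNP11}. The second moment estimate in Lemma~\ref{l:lln} is as in \cite{RS22}. The idea of proving (i) by finding a path between two linear-sized classes of vertices is Sarkar's \cite{Sar21}. Lemma~\ref{l:cross} is the unweighted case of the sampling lemma of Karger, Klein, and Tarjan \cite{KKT95}, from the theory of minimum spanning tree algorithms; see \cite[Theorem~1.7]{HKTZZ19} for this formulation. We include a proof, in the spirit of Chan \cite{Cha98}. What appears to be new is the use of that lemma in place of a degree hypothesis, and the resulting proof of (i).

\subsection{Organization}
Section~\ref{s:prelim} contains three short lemmas, and Section~\ref{s:proof} deduces Theorem~\ref{t:main} from them.

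\section{Preliminaries}\label{s:prelim}

From now on we assume the hypotheses of Theorem~\ref{t:main} and abbreviate $N=|V_n|$. Since $G$ is infinite, $N\to\infty$. Let $\mu$ be the law of $(G,\rho)$ and $\E_\mu$ the corresponding expectation. Let $\P_p$ be the law of $p$-percolation on the graph at hand, let $C(v)$ be the cluster of $v$, and write $u\leftrightarrow v$ if $u\in C(v)$. Set
\[
\theta_{p,R}(v)=\P_p\big(|C(v)|\ge R\big)\,,\qquad
\theta_p(v)=\P_p\big(|C(v)|=\infty\big)\,,
\]
so that $\theta_{p,R}(v)$ decreases to $\theta_p(v)$ as $R\to\infty$. Because $G$ is connected, $\theta_p(\rho)=0$ when $p<p_c(G)$, and $\theta_p(\rho)>0$ when $p>p_c(G)$.

\subsection{Vertices in large clusters}

The event $|C(v)|\ge R$ is decided by the edges in the ball of radius $R$ about $v$. Hence $\theta_{p,R}(v)$ is a function of that ball, and local weak convergence gives
\begin{equation}\label{e:local}
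\frac1N\sum_{v\in V_n}\varphi\big(\theta_{p,R}(v)\big)
\longrightarrow \E_\mu\,\varphi\big(\theta_{p,R}(\rho)\big)
\qquad\text{for every }\varphi:[0,1]\to[0,1]\,.
\end{equation}

\begin{lem}\label{l:lln}
Fix $p$ and $R$, and let $W_R=\{v\in V_n:|C(v)|\ge R\}$ in $p$-percolation on $G_n$. Then $|W_R|/N\to\E_\mu\theta_{p,R}(\rho)$ in probability.
\end{lem}

\begin{proof}
The means converge by \eqref{e:local}. The events $u\in W_R$ and $v\in W_R$ are independent when $u$ and $v$ are at distance more than $2R$, so
\[
\Var\frac{|W_R|}{N}\le\frac1{N^2}\sum_{v\in V_n}|B_{2R}(v;G_n)|
=\E\,\frac{|B_{2R}(U_n;G_n)|}{N}\,.
\]
The last ratio is at most one, and it tends to zero in probability because its numerator is tight. So the variance tends to zero.
\end{proof}

\subsection{Edges between clusters}

Call an edge \textbf{crossing} if its endpoints lie in different clusters.

\begin{lem}[\cite{KKT95}]\label{l:cross}
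For any finite graph $(V,E)$ and any $p\in(0,1]$, the expected number of crossing edges satisfies
\[
\sum_{uv\in E}\P_p(u\nleftrightarrow v)\le\frac{|V|}{p}\,.
\]
\end{lem}

\begin{proof}
For an edge $e=uv$, let $Q_e$ be the event that no open path avoiding $e$ joins $u$ to $v$. It contains the event $u\nleftrightarrow v$, and it is independent of the state of $e$. The open edges $e$ for which $Q_e$ occurs lie on no open cycle, so they form a forest and number at most $|V|$. Taking expectations gives $p\sum_e\P_p(Q_e)\le|V|$.
\end{proof}

\subsection{Disjoint paths}

We use the edge form of Menger's theorem (see \cite[\S3.3]{Die17}): for disjoint nonempty vertex sets $A,B$ in a finite graph $(V,E)$, the largest number of edge-disjoint paths from $A$ to $B$ is $\min\{|\partial S|:A\subseteq S\subseteq V\setminus B\}$.

\begin{lem}\label{l:paths}
For each $\delta\in(0,1/2]$ there is $c>0$ such that, for all large $n$, any two disjoint sets $A,B\subseteq V_n$ with $|A|,|B|\ge\delta N$ are joined by at least $cN$ edge-disjoint paths in $G_n$.
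\end{lem}

\begin{proof}
If $A\subseteq S\subseteq V_n\setminus B$, then the smaller of $S$ and $V_n\setminus S$ has between $\delta N$ and $N/2$ vertices. Expansion gives $|\partial S|\ge h\delta N$, so we may take $c=h\delta$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

The three parts of the theorem are proved in turn.

\subsection{Constancy of the critical probability}

Recall the Harris inequality \cite{Har60}: if the events $F_0,\ldots,F_k$ are each preserved by opening edges, then $\P_p(\bigcap_iF_i)\ge\prod_i\P_p(F_i)$.

\begin{proof}[Proof of Theorem~\ref{t:main} part (i)]
If $p_c(G)$ is not almost surely constant, there is $p\in(0,1)$ such that the events $p_c(G)<p$ and $p_c(G)>p$ both have positive probability. So for some $\delta\in(0,1/2)$,
\[
\mu\big(\theta_p(\rho)>\delta\big)>\delta\qquad\text{and}\qquad
\mu\big(\theta_p(\rho)=0\big)>\delta\,.
\]
Take $c$ from Lemma~\ref{l:paths} for this $\delta$, and put $\eta=\delta\exp\{-1/(cp^2)\}<\delta$. Since $\theta_{p,R}\downarrow\theta_p$, we can fix $R$ such that $\mu(\theta_{p,R}(\rho)<\eta)>\delta$, and we also have $\mu(\theta_{p,R}(\rho)>\delta)>\delta$. By \eqref{e:local}, for large $n$ the disjoint sets
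\[
A=\{v\in V_n:\theta_{p,R}(v)>\delta\}\,,\qquad
B=\{v\in V_n:\theta_{p,R}(v)<\eta\}
\]
each have at least $\delta N$ vertices, so they are joined by at least $cN$ edge-disjoint paths. By Lemma~\ref{l:cross}, one of these paths, say $v_0,\ldots,v_k$ with $v_0\in A$ and $v_k\in B$, satisfies
\[
\sum_{i=1}^k(1-\tau_i)\le\frac{N/p}{cN}=\frac1{cp}\,,
\qquad\text{where }\tau_i=\P_p(v_{i-1}\leftrightarrow v_i)\,.
\]
Since $v_{i-1}v_i$ is an edge, $\tau_i\ge p$, and therefore $\log(1/\tau_i)\le(1-\tau_i)/\tau_i\le(1-\tau_i)/p$. If $|C(v_0)|\ge R$ and $v_{i-1}\leftrightarrow v_i$ for all $i$, then $|C(v_k)|\ge R$. The Harris inequality thus gives
\[
\theta_{p,R}(v_k)\ge\theta_{p,R}(v_0)\prod_{i=1}^k\tau_i
\ge\delta\exp\Big\{-\frac1{cp^2}\Big\}=\eta\,,
\]
which contradicts $v_k\in B$.
\end{proof}

\subsection{Subcritical regime}

This direction is standard.

\begin{proof}[Proof of Theorem~\ref{t:main} part (ii)]
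As $p<p_c$, we have $\theta_p(\rho)=0$ almost surely, so we can fix $R$ with $\E_\mu\theta_{p,R}(\rho)<\alpha$. Once $\alpha N\ge R$, a cluster with more than $\alpha N$ vertices forces $|W_R|>\alpha N$. By Lemma~\ref{l:lln}, the probability of this tends to zero.
\end{proof}

\subsection{Supercritical regime}

We sprinkle as in \cite{BNP11}, except that only the crossing edges of a path are required to open.

\begin{proof}[Proof of Theorem~\ref{t:main} part (iii)]
Fix $q\in(p_c,p)$, and define $\epsilon>0$ by $1-p=(1-q)(1-\epsilon)$. Then $p$-percolation on $G_n$ can be realized as $\omega=\omega_q\cup\omega_\epsilon$, the union of a $q$-percolation and an independent $\epsilon$-percolation. Let $\alpha=\frac14\E_\mu\theta_q(\rho)>0$, and take $c$ from Lemma~\ref{l:paths} with $\delta=\alpha$. Let $L\ge1$ be arbitrary, and fix an integer $R\ge2/(c\epsilon^L)$.

Below, crossing edges and the set $W=W_R$ always refer to $\omega_q$. Call $\omega_q$ \textbf{good} if $|W|\ge3\alpha N$ and there are at most $cLN/2$ crossing edges. We have $\E_\mu\theta_{q,R}(\rho)\ge4\alpha$, so Lemma~\ref{l:lln}, Lemma~\ref{l:cross}, and Markov's inequality give
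\begin{equation}\label{e:good}
\P(\omega_q\text{ is not good})\le\frac2{qcL}+o(1)\,.
\end{equation}

Take $n$ large and condition on a good $\omega_q$. A \textbf{split} is a partition $W=A\sqcup B$ into two unions of $\omega_q$-clusters with $|A|,|B|\ge\alpha N$. Since $W$ consists of at most $N/R$ clusters, there are at most $2^{N/R}$ splits.

Fix a split. Lemma~\ref{l:paths} provides at least $cN$ edge-disjoint paths from $A$ to $B$. At most $cN/2$ of them can contain more than $L$ crossing edges, so at least $cN/2$ contain at most $L$. If all the crossing edges of one such path are open in $\omega_\epsilon$, then $A$ is connected to $B$ in $\omega$, because the endpoints of each remaining edge of the path are already connected in $\omega_q$. For each of these paths this has probability at least $\epsilon^L$, independently of the others. By a union bound,
\begin{equation}\label{e:union}
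\P\big(\text{some split has $A\nleftrightarrow B$ in }\omega\,\big|\,\omega_q\big)
\le2^{N/R}\exp\Big\{-\frac{c\epsilon^LN}2\Big\}\le\Big(\frac2e\Big)^{N/R}\,.
\end{equation}

Now suppose that every cluster $K$ of $\omega$ has at most $\alpha N$ vertices. Form a set $A$ by adding the sets $K\cap W$ one at a time, stopping as soon as $|A|\ge\alpha N$. Then $|A|\le2\alpha N$, so $A$ and $B=W\setminus A$ form a split with $A\nleftrightarrow B$ in $\omega$. It follows from \eqref{e:good} and \eqref{e:union} that
\[
\limsup_{n\to\infty}\,\P\big(\text{every cluster of $\omega$ has at most $\alpha N$ vertices}\big)\le\frac2{qcL}\,.
\]
None of $\alpha$, $q$, $c$ depends on $L$, so letting $L\to\infty$ finishes the proof.
\end{proof}

\end{document}
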